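\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=2.3cm,right=2.3cm,top=2.65cm,bottom=2.65cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stable normalized solutions for Sobolev supercritical equations]{Stable normalized solutions for Sobolev supercritical\\ Schr\"odinger and Schr\"odinger-Poisson-Slater equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the standing waves of prescribed mass of
\[
i\partial_t v+\Delta v+\gamma(|x|^{-1}*|v|^2)v+f(v)=0\quad\text{in }\R\times\R^N,
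\]
where $N\ge3$, $\gamma=0$ unless $N=3$, and $f$ may grow faster than the Sobolev critical power. We prove that the Cazenave-Lions principle remains true in this range: a solution starting near an isolated set of local minimizers of the Energy is global and stays near that set. When $\gamma=0$, this holds in every dimension $N\geq3$ for every smooth gauge invariant $f$, with no growth or sign condition, under perturbations in $H^s$, $s>\frac N2$. For power-type nonlinearities, including all Sobolev supercritical powers in dimensions $3$ and $4$, it holds in the scaling critical Sobolev space, and the long range Coulomb term is allowed. We use no symmetry, no weight and no Fermi golden rule. In particular, the attractive Schr\"odinger-Poisson-Slater equation has stable normalized solutions for every exponent $p\ge6$: for all masses if the power is defocusing, and for small masses if it is focusing.
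\end{abstract}

\maketitle

\section{Introduction}

Our subject is the evolution equation
\begin{equation}\label{NLS}
i\partial_t v+\Delta v+\gamma\phi_v v+f(v)=0\quad\text{in }\R\times\R^N,\qquad \phi_v:=|x|^{-1}*|v|^2 .
\end{equation}
Here $N\ge3$, $\gamma\in\R$ with $\gamma=0$ if $N\ge4$, and $f(z)=g(|z|^2)z$ for a real valued function $g$. The model case is the Schr\"odinger-Poisson-Slater equation, in which $N=3$ and $f(z)=a|z|^{p-2}z$. The function $e^{i\lambda t}u(x)$ solves \eqref{NLS} when
\begin{equation}\label{stat}
-\Delta u+\lambda u-\gamma\phi_uu-f(u)=0\quad\text{in }\R^N .
\end{equation}
The solutions of \eqref{stat} of mass $\|u\|_2^2=c$ are the constrained critical points of the \emph{Energy}
\[
F(u):=\frac12A(u)-\frac\gamma4B(u)-\int_{\R^N}G(u)\,dx,
\]
where
\[
A(u):=\int_{\R^N}|\nabla u|^2dx,\qquad B(u):=\int_{\R^N}\phi_u|u|^2dx,\qquad G(z):=\int_0^{|z|}f(s)\,ds .
\]

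A main reason for prescribing the mass is the principle that constrained minimizers, global or local, are orbitally stable. It was established by Cazenave and Lions \cite{CL} and, in terms of the second variation, by Weinstein \cite{W} and by Grillakis, Shatah and Strauss \cite{GSS}. These theories need a flow in the energy space, and they are applied to nonlinearities that are subcritical with respect to $2^*=\frac{2N}{N-2}$. Stability at the critical exponent was proposed as an open problem by Soave \cite{So}. It was proved, for two combined powers, by Jeanjean, Jendrej, Le and Visciglia \cite{JJLV}; see also \cite{WY} for a critical Choquard equation. For the Schr\"odinger-Poisson-Slater equation with $\gamma>0$ and $p\in(\frac{10}3,6]$, Jeanjean and Le \cite{JL} constructed local minimizers when $a>0$ and global minimizers when $a<0$. They expected stability to persist at $p=6$, where an $H^1$ bound no longer suffices to exclude blow-up.

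For $p>2^*$ the stationary theory often survives. For instance, Lewin and Rota Nodari \cite{LRN} proved nondegeneracy for the double power equation, and the slope condition of \cite{GSS} at large mass, whatever the exponents. The dynamical argument, however, breaks down. The Cauchy problem is ill-posed in $H^1$ \cite{CCT}, and smooth solutions can blow up even for defocusing powers \cite{MRRS}. Moreover, a thin spike of fixed size in the scaling critical norm carries arbitrarily little mass and Energy, so the conservation laws cannot prevent it from forming. Asymptotic stability theory provides another approach, but it requires detailed spectral information and a Fermi golden rule, see for example \cite{Cu}. To our knowledge, the variational stability principle has not previously been proved beyond the Sobolev exponent. Our purpose is to do so. \medskip

We work under either of the following assumptions. Derivatives of $f$ are taken in the real sense.
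\begin{enumerate}[leftmargin=1.3cm]
\item[$(H_p)$] $f$ is of class $C^1$ and $|f'(z)|\le C(|z|^{q-2}+|z|^{p-2})$, where $2+\frac2N<q\le p$, $p\ge2^*$ and $(N-4)(p-2)<4$.
\item[$(H_\infty)$] $\gamma=0$, $g\in C^\infty([0,\infty))$ and $g(0)=0$.
\end{enumerate}
There is no upper bound on $p$ in $(H_p)$ when $N=3,4$, and there is no growth condition in $(H_\infty)$. Under $(H_p)$ we introduce the scaling critical exponents
\[
\sigma:=\frac{N(p-2)}2\ge p,\qquad s_p:=\frac N2-\frac2{p-2}\in[1,2).
\]
Initial data will be measured in a space $Y$, and solutions in a space $X\supset Y$:
\[
X:=H^1\cap L^\sigma,\quad Y:=H^{s_p}\quad\text{under }(H_p),\qquad\quad X:=H^1\cap L^\infty,\quad Y:=H^s\quad\text{under }(H_\infty),
\]
where $s>\frac N2$ is arbitrary. We set $S(c):=\{u\in X:\|u\|_2^2=c\}$ for $c>0$.

A nonempty set $\M\subset S(c)$ is called an \emph{isolated set of local minimizers} if the following conditions hold.
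\begin{enumerate}[label=(M\arabic*),leftmargin=1.3cm]
\item $\M$ is invariant under translations and phase rotations, compact in $H^1$ up to translation, and bounded in $L^\infty$.
\item There are $m\in\R$ and $\eps_0>0$ such that $F=m$ on $\M$, and $F(u)>m$ whenever $u\in S(c)\setminus\M$ and $\dist_X(u,\M)<\eps_0$.
\item Every $u\in\M$ solves \eqref{stat} with some $\lambda>0$.
\end{enumerate}
We call $\M$ \emph{stable} if for each $\eps>0$ there is $\delta>0$ with the following property. For every $v_0\in Y$ with $\dist_Y(v_0,\M)<\delta$, equation \eqref{NLS} has a unique global solution $v\in C(\R,X)$ with $v(0)=v_0$, and
\[
\sup_{t\in\R}\dist_X(v(t),\M)\le\eps .
\]
Global existence is thus part of the conclusion of our main theorem.

\begin{theorem}\label{main}
Assume $(H_p)$ or $(H_\infty)$. Then every isolated set of local minimizers is stable.
\end{theorem}

Both classical stability criteria follow.

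\begin{theorem}\label{criteria}
Assume $(H_p)$ or $(H_\infty)$.
\begin{enumerate}[label=(\roman*)]
\item Let $u\in S(c)\cap L^\infty$ solve \eqref{stat} with $\lambda>0$. Suppose that, for some $\kappa_0>0$,
\begin{equation}\label{coercive}
F''(u)[w,w]+\lambda\|w\|_2^2\ge\kappa_0\|w\|_{H^1}^2
\end{equation}
for all $w\in H^1$ orthogonal in $L^2$ to $u,iu,\partial_1u,\dots,\partial_Nu$. Then $\{e^{i\theta}u(\cdot-y):\theta\in\R,\ y\in\R^N\}$ is stable.
\item Suppose that $\gamma\ge0$, that $g\le0$ near infinity and that $\inf_{S(c)}F<0$. Then the set of global minimizers of $F$ on $S(c)$ is nonempty and stable.
\end{enumerate}
\end{theorem}

\begin{remark}
For all large masses, Theorem \ref{criteria}(ii) covers the cubic-quintic nonlinearity $|z|^2z-|z|^4z$ in every dimension $N\ge3$. It also covers $|z|^{q-2}z-|z|^{p-2}z$ for $N=3,4$ and all $2+\frac2N<q<p<\infty$.
\end{remark}

For the equation studied in \cite{JL} we obtain the following.

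\begin{theorem}\label{SPS}
Let $N=3$, $\gamma>0$ and $f(z)=a|z|^{p-2}z$ with $p\in[6,\infty)$.
\begin{enumerate}[label=(\roman*)]
\item If $a<0$, then for every $c>0$ the set of global minimizers of $F$ on $S(c)$ is nonempty and stable.
\item If $a>0$, there is $c_*>0$ such that, for every $c\in(0,c_*)$, equation \eqref{stat} has a positive radial solution $u_c\in S(c)$, with $\lambda>0$, whose orbit is stable.
\item If $a>0$ and $p=6$, the set $\M_c$ of ground states found in \cite{JL} is stable in the whole range $c\in(0,c_1)$ of that paper.
\item If $a>0$, $p>6$ and $1\le s<\frac32-\frac3p$, then $u_c$ is the limit in $H^s$ of $H^2$ data whose solutions blow up in finite time.
\end{enumerate}
\end{theorem}

\begin{remark}
Point (iii), and point (i) at $p=6$, confirm what was anticipated in \cite{JL}. The main novelty lies in the range $p>6$. There, (ii) and (iv) show that the same standing wave is stable under perturbations in $H^{s_p}$ and strongly unstable in $H^1$. The exponent $s_p$ cannot be lowered in Theorem \ref{main}, since it is the smallest $s$ for which $H^s\subset X$.
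\end{remark}

Let us describe the proof. As long as a solution stays in a small neighborhood of $\M$ in $X$, the conservation laws keep it very close to $\M$ in $H^1$. It could therefore only leave in the direction of $L^\sigma$ or $L^\infty$, by concentrating high frequencies. We exclude this by dispersion. We do not try to bound a high Sobolev norm uniformly in time. Instead we show that the high frequency waves produced in the remote past have spread out too much to contribute to a concentration, although the solution itself does not decay.

The Coulomb term is exactly borderline for this argument, which diverges logarithmically. We treat it by moving the smooth part of the self-consistent potential into the linear propagator, after a delay that depends on the frequency. Under $(H_\infty)$ there is a different obstacle, since many derivatives have to be gained. We overcome it by local smoothing in the space $L^2+L^\infty$.

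Several tools are borrowed. The splitting of Duhamel's formula into a recent and a remote past, for solutions bounded in $H^1$, is central in Tao's work on attractors for energy subcritical equations \cite{T1,T2}. A uniform in time H\"older bound of a related kind appears in \cite[Corollary 3.6]{HJW}. Modified propagators go back to Dollard \cite{Do}, and Lemma \ref{dispersive} follows the method of Hayashi and Naumkin \cite{HN}. Critical norms with few derivatives come from \cite{CW,TV}. We take the norm $L^2+L^\infty$ from \cite{RSS}, and the decomposition \eqref{meyer} from Meyer \cite{Me}.

\begin{remark}
We do not claim that $\|v(t)\|_Y$ stays bounded when $Y\ne H^1$. We also leave open whether Theorem \ref{main} holds for $p>2^*$ in the presence of a long range local term, that is when $2<q\le2+\frac2N$.
\end{remark}

Section \ref{S2} contains the linear estimates and the variational part of the argument. Theorem \ref{main} is proved under $(H_p)$ in Section \ref{S3} and under $(H_\infty)$ in Section \ref{S4}. Theorems \ref{criteria} and \ref{SPS} are derived in Sections \ref{S5} and \ref{S6}. \medskip

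{\bf Notation:} Functions are complex valued, and $L^2$ carries the real scalar product. We write $\|\cdot\|_r$ for the norm of $L^r(\R^N)$, $r'$ for the conjugate exponent, $\langle x\rangle:=(1+|x|^2)^{1/2}$, and
\[
\beta(r):=N\Big(\frac12-\frac1r\Big).
\]
The norm of an intersection is the sum of the norms. For $K\in2^{\mathbb Z}$, $P_{\le K}$ and $P_K=P_{\le K}-P_{\le K/2}$ are the usual smooth Littlewood-Paley operators. We fix a smooth function $\zeta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\section{Preliminary results}\label{S2}

We use Bernstein's inequalities, the Strichartz estimates including the endpoint \cite{KT}, and the bounds
\begin{equation}\label{linear}
\|e^{it\Delta}\psi\|_r\le C|t|^{-\beta(r)}\|\psi\|_{r'}\quad(2\le r\le\infty),\qquad
\|\psi\|_r^2\le C\sum_K\|P_K\psi\|_r^2\quad(2\le r<\infty).
\end{equation}
When $N=3$ and $\|u\|_{H^1},\|w\|_{H^1}\le R$, the inequalities of Hardy and of Hardy-Littlewood-Sobolev give
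\begin{equation}\label{coulomb}
\|\phi_u\|_{W^{1,j}}\le C_jR^2\quad(3<j\le\infty),\qquad
\|\phi_uu-\phi_ww\|_2\le CR^2\|u-w\|_2,\qquad B(u)\le C\|u\|_2^3\|\nabla u\|_2 .
\end{equation}

Under $(H_\infty)$, the bound on $f'$ required in $(H_p)$ holds on bounded sets with $p=2^*$. In the variational arguments of this section and of Section \ref{S5}, we then give $p$ this value. In both cases, $F$ and $u\mapsto F'(u)u$ are Lipschitz on bounded subsets of $X$. Also, by the H\"older and Sobolev inequalities,
\begin{equation}\label{absorb}
\|w\|_p^p\le C\|w\|_X^{p-2}A(w).
\end{equation}
Until the end of Section \ref{S4}, $\M$ is an isolated set of local minimizers.

\begin{lemma}\label{regular}
The multipliers of the elements of $\M$ lie in an interval $[\lambda_0,\lambda_1]\subset(0,\infty)$. The set $\M$ is bounded in $H^2$, and under $(H_\infty)$ it is bounded in every $H^k$. In particular it is compact in $X$ up to translation.
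\end{lemma}

\begin{proof}
The multiplier $\lambda=-F'(u)u/c$ is translation invariant and continuous on $\M$ for the $H^1$ topology. The first claim thus follows from (M1) and (M3). Equation \eqref{stat} then bounds $\Delta u$ in $L^2$. Under $(H_\infty)$ we iterate, using Moser's estimate $\|f(u)\|_{H^k}\le C(\|u\|_\infty)\|u\|_{H^k}$. The last claim follows by interpolation.
\end{proof}

\begin{lemma}\label{barrier}
There is $\eps_1>0$ such that every sequence $(v_n)\subset X$ with
\[
\dist_X(v_n,\M)\le\eps_1,\qquad\|v_n\|_2^2\to c,\qquad\limsup_{n\to\infty}F(v_n)\le m
\]
satisfies $\dist_{H^1}(v_n,\M)\to0$.
\end{lemma}

\begin{proof}
It suffices to argue along a subsequence. By Lemma \ref{regular}, after translations, $\|v_n-u\|_X\le2\eps_1$ for a fixed $u\in\M$, and $v_n\to v$ weakly in $H^1$ and a.e. Then $\|v-u\|_X\le2\eps_1$. The remainder $w_n:=v_n-v$ satisfies $\|w_n\|_X\le4\eps_1$ and $\|w_n\|_2^2\to d:=c-\|v\|_2^2\ge0$. The Brezis-Lieb lemma \cite{BL}, and its version for $B$ in \cite[Lemma 2.2]{ZZ}, give
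\begin{equation}\label{BL}
F(v_n)=F(v)+F(w_n)+o(1).
\end{equation}

Let $t_*:=\sqrt c/\|v\|_2\ge1$. For $t\in[1,t_*]$ we have $\|tv-u\|_X\le C\eps_1$. Since $F'(u)u\le-\lambda_0c$, it follows for small $\eps_1$ that $F'(tv)(tv)\le-\frac{\lambda_0}2\|tv\|_2^2$. Integrating in $t$ and using (M2), we get
\[
m\le F(t_*v)\le F(v)-\frac{\lambda_0}4d .
\]
Next, $|G(w_n)|\le\frac{\lambda_0}{16}|w_n|^2+C|w_n|^p$. For small $\eps_1$, \eqref{coulomb} and \eqref{absorb} therefore yield
\[
F(w_n)\ge\frac14A(w_n)-\frac{\lambda_0}8\|w_n\|_2^2 .
\]
Inserting these two bounds into \eqref{BL} gives $\frac{\lambda_0}8d+\frac14\limsup A(w_n)\le0$. Hence $v_n\to v$ in $H^1$, $v\in S(c)$ and $F(v)\le m$. By (M2), $v\in\M$.
\end{proof}

\section{The case $(H_p)$}\label{S3}

We split $f=f_0+f_1$ with $f_0(z):=\zeta(|z|)f(z)$. Then $f_1(z)=0$ for $|z|\le1$, and
\begin{equation}\label{split}
|f_0'(z)|\le C\min\{1,|z|^{q-2}\},\qquad|f_1'(z)|\le C|z|^{p-2}.
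\end{equation}

\subsection{The Cauchy problem}

Since $(N-4)(p-2)<4$, Kato's $H^2$ theory applies, see \cite{Ka} and \cite[Theorem 4.8.1]{Ca}. For each $v_0\in H^2$ there is a unique maximal solution $v\in C([0,T_{\max}),H^2)\cap C^1([0,T_{\max}),L^2)$. It conserves mass and Energy, and its $H^2$ norm is unbounded if $T_{\max}<\infty$. We call it an $H^2$ solution.

\begin{lemma}\label{cauchy}
There is $\eps_2>0$, depending only on $f$ and $N$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Let $R>0$ and let $v_1,v_2\in C([0,T],L^2)$ be solutions with $\|v_j(t)\|_{H^1}\le R$ and $\|(|v_j(t)|-R)_+\|_\sigma\le\eps_2$ on $[0,T]$. Then
\[
\|v_1-v_2\|_{L^\infty(0,T;L^2)}+\|v_1-v_2\|_{L^2(0,T;L^{2^*})}\le C_Re^{C_RT}\|v_1(0)-v_2(0)\|_2 .
\]
In particular, a solution in $C([0,T],X)$ is determined by its initial value.
\item An $H^2$ solution with $\dist_X(v(t),\M)\le\eps_2$ on $[0,T_{\max})$ has $T_{\max}=\infty$.
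\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{split}, $|f(v_1)-f(v_2)|\le(C_R+V)|v_1-v_2|$, where $\|V(t)\|_{N/2}\le C\eps_2^{p-2}$ with $C$ independent of $R$. We apply the Strichartz estimates, placing $V|v_1-v_2|$ in $L^2_tL^{(2^*)'}_x$ and, by \eqref{coulomb}, the other terms in $L^1_tL^2_x$. If $\eps_2$ is small, all these terms are absorbed on time intervals whose length depends only on $R$. Iteration gives the estimate. Two solutions in $C([0,T],X)$ satisfy the hypotheses once $R$ is large.

(ii) The hypotheses of (i) hold for large $R$, because $\M$ is bounded in $L^\infty$. Suppose that $T_{\max}<\infty$. Applying (i) to $v$ and its time translates, we see that $\|\partial_tv\|_2$ is bounded. For each $t$ write $v(t)=u+w$ with $u\in\M$ and $\|w\|_X\le2\eps_2$. The equation and Lemma \ref{regular} give $\|\Delta w\|_2\le C'+C\|w\|_{2(p-1)}^{p-1}$, where $C$ depends only on $f$ and $C'$ is independent of $t$. The Gagliardo-Nirenberg inequality
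\begin{equation}\label{GN}
\|w\|_{2(p-1)}^{p-1}\le C\|w\|_\sigma^{p-2}\|\Delta w\|_2
\end{equation}
allows us to absorb the last term. So $v$ is bounded in $H^2$, which is a contradiction.
\end{proof}

\subsection{A critical norm with less than one derivative}

Fix $\nu\in(s_p-1,1)$ and define $\beta,r,\rho,\ell,b$ by
\[
\beta=\beta(r):=\frac{p-2}p\Big(\frac N2-\nu\Big),\qquad\frac1\rho:=\frac1r-\frac\nu N,\qquad\ell:=\frac{p-2}{1-\beta},\qquad b:=\frac\ell{p-1}.
\]
The inequality $\nu>s_p-1$ is equivalent to $\beta<1$, so $2<r<2^*$. One checks that
\begin{equation}\label{exponents}
\frac1{r'}=\frac{p-2}\rho+\frac1r,\qquad\frac1b=\frac1\ell+1-\beta,\qquad\nu+\beta-\frac2\ell=s_p .
\end{equation}
Since $\nu<1\le s_p$, we have $\frac2\ell<\beta$. Hence $\ell>2$ and $b>1$.

For a time interval $I$ we set
\begin{equation}\label{besov}
[h]_{k,j}^2:=\sum_{K\in2^{\mathbb Z}}K^{2\nu}\|P_Kh\|_{L^k(I;L^j)}^2\ \simeq\ \int_{\R^N}\|h(\cdot,\cdot+y)-h\|_{L^k(I;L^j)}^2\frac{dy}{|y|^{N+2\nu}} .
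\end{equation}
This equivalence is the characterization of Besov spaces of order $\nu\in(0,1)$ by differences \cite[Theorem 2.36]{BCD}. Its proof uses only Minkowski's inequality and translation invariance, so it applies to mixed norms with constants independent of $I$. We put
\[
\|v\|_{Z(I)}:=[v]_{\ell,r},\qquad\|h\|_{K,I}:=K^\nu\|h\|_{L^\ell(I;L^r)}+\|h\|_{L^\infty(I;L^\sigma)} .
\]

\begin{lemma}\label{exotic}
Let $I$ be a bounded interval with left endpoint $t_1$, and let $K\geq1$. With constants independent of $I$ and $K$,
\begin{gather}
\|v\|_{L^\ell(I;L^\rho)}\le C\|v\|_{Z(I)},\qquad[f_1(v)]_{b,r'}\le C\|v\|_{Z(I)}^{p-1},\label{E1}\\
\|e^{i(t-t_1)\Delta}P_K\psi\|_{K,I}\le CK^{s_p}\|P_K\psi\|_2,\label{E2}\\
\Big\|\int_{t_1}^te^{i(t-t')\Delta}P_Kh(t')\,dt'\Big\|_{K,I}\le CK^\nu\|P_Kh\|_{L^b(I;L^{r'})},\label{E3}\\
\|P_Kh\|_{K,I}\le C(1+|I|)K^\nu\|P_Kh\|_{L^\infty(I;L^r)}.\label{E4}
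\end{gather}
\end{lemma}

\begin{proof}
The first bound in \eqref{E1} follows from \eqref{linear} and the inequalities of Bernstein and Minkowski, since $\ell>2$. The second follows from the first, \eqref{split}, \eqref{besov} and H\"older's inequality.

By \eqref{exponents}, Bernstein's inequality costs $K^{s_p}$ from $L^2$ to $L^\sigma$, and $K^{\nu-2/\ell}$ from $L^r$ to $L^\sigma$. This gives \eqref{E4} and the $L^\sigma$ part of \eqref{E2}. For the other part, use the Strichartz estimate in $L^\ell_tL^j_x$ with $\beta(j)=2/\ell$, and then pass from $L^j$ to $L^r$ at the cost $K^{\beta-2/\ell}$.

For \eqref{E3}, note that $\|e^{it\Delta}P_Kh\|_r\le C\min\{K^{2\beta},|t|^{-\beta}\}\|P_Kh\|_{r'}$. The $L^\ell_tL^r_x$ bound is then the Hardy-Littlewood-Sobolev inequality in time. Since $1/b'=\beta-1/\ell$, the kernel has norm $CK^{2/\ell}$ in $L^{b'}(\R)$. The inequalities of H\"older and Bernstein give the $L^\infty_tL^\sigma_x$ bound.
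\end{proof}

We also fix $r_1>2^*$ such that $\beta_1:=\beta(r_1)$ satisfies
\begin{equation}\label{beta1}
1<\beta_1<\min\Big\{2-\nu,\ \frac{N(q-2)}2,\ \frac32\Big\}.
\end{equation}
This is where the condition $q>2+\frac2N$ enters. Let $\|v\|_{H^1}\le R$. For $2\le j\le r_1$, the function $\min\{1,|v|^{q-2}\}$ is bounded in $L^{N/\beta(j)}$ in terms of $\|v\|_2$. Since $\frac1{j'}=\frac12+\frac{\beta(j)}N$, we deduce from \eqref{split} and \eqref{coulomb} that
\begin{equation}\label{lower}
\|f_0(v)\|_{W^{1,j'}}\le C_R\quad(2\le j\le r_1),\qquad\|\gamma\phi_vv\|_{W^{1,j'}}\le C_{R,j}\quad(2\le j<2^*).
\end{equation}

\subsection{The contribution of the remote past}

The second estimate in \eqref{lower} only gives access to decay rates $|t|^{-\beta(j)}$ that are not integrable. The next lemma will compensate for this.

\begin{lemma}\label{dispersive}
Let $N=3$. Let $W(t,x)$ be real valued, equal to zero for $t<1$, and such that
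\[
\|\nabla^kW(t)\|_\infty\le C_0\,t^{-\frac9{10}(k+1)}\qquad\text{for }t\ge1,\ 0\le k\le4 .
\]
Let $\psi$ solve $i\partial_t\psi+\Delta\psi+W\psi=0$ with Schwartz initial datum $\psi_0$. Then, for all $t\ge1$ and $x_0\in\R^3$,
\[
\|\psi(t)\|_\infty\le Ct^{-3/2}\|\langle x-x_0\rangle^4\psi_0\|_2,
\]
where $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
We may take $x_0=0$. For $t\ge1$ write $\psi(t,x)=t^{-3/2}e^{i|x|^2/4t}\chi(t,x/t)$. Then
\begin{equation}\label{chi}
i\partial_t\chi+t^{-2}\Delta\chi+\widetilde W\chi=0,\qquad\widetilde W(t,y):=W(t,ty).
\end{equation}
Since $\psi(1)=e^{i\Delta}\psi_0$, the function $\chi(1)$ is, up to a constant and a fixed dilation, the Fourier transform of $e^{i|x|^2/4}\psi_0$. So $D:=\|\chi(1)\|_{H^4}\le C\|\langle x\rangle^4\psi_0\|_2$.

For $1\le k\le4$ we have $\|\nabla^k\widetilde W(t)\|_\infty\le C_0t^{-1+(k+1)/10}\le C_0t^{-1+k/5}$. As $\widetilde W$ is real, $\|\chi\|_2$ is constant and
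\[
\frac d{dt}\|\nabla^j\chi\|_2\le C\sum_{k=1}^jt^{-1+k/5}\|\nabla^{j-k}\chi\|_2,\qquad1\le j\le4 .
\]
By induction, $\|\nabla^j\chi(t)\|_2\le CDt^{j/5}$. Using once more that $\widetilde W$ is real, we get from \eqref{chi} the pointwise bound
\[
\partial_t|\chi|\le t^{-2}|\Delta\chi|\le Ct^{-2}\|\chi\|_{H^4}\le CDt^{-6/5}.
\]
Integration gives $\|\chi(t)\|_\infty\le CD$.
\end{proof}

\begin{lemma}\label{past}
Let $\kappa:=(1-\nu)(1-\beta/\beta_1)>0$, $R>0$ and $\tau\in(0,1]$. Let $v$ be an $H^2$ solution on $[0,t_1]$ with initial datum $v_0$. Assume that $\|v(t)\|_{H^1}\le R$, and that $\|v\|_{Z(I)}\le1$ for every interval $I\subset[0,t_1]$ with $|I|\le\tau$. Then for each dyadic $K\ge1$ there is a decomposition $v(t_1)=\varphi_K+h_K$ such that
\begin{gather}
\|P_K\varphi_K\|_2\le C\big\|\min\{1,K^{-2}\langle\xi\rangle^2\}\,\widehat{v_0}\big\|_2,\label{P1}\\
\|e^{i\theta\Delta}P_Kh_K\|_r\le C_\tau K^{-\nu-\kappa}\qquad\text{for all }\theta\in[\tau,2].\label{P2}
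\end{gather}
The constant $C$ depends on $R$, and $C_\tau$ depends on $R$ and $\tau$. Neither depends on $t_1$ or $K$.
\end{lemma}

\begin{proof}
\emph{Step 1: the decomposition.} For $t\in[0,t_1]$ put $s:=t_1-t$. If $\gamma=0$, set $T_K:=\infty$ and $W:=0$. Otherwise $N=3$, and we set $n_0:=70/(\beta_1-1)$, $T_K:=K^{n_0}$ and
\[
W(t):=\gamma\,(s^{9/5}+|x|^2)^{-1/2}*|v(t)|^2\quad\text{if }s\ge T_K,\qquad W(t):=0\quad\text{otherwise}.
\]
The bound on the mass gives $\|\nabla^kW(t)\|_\infty\le Cs^{-\frac9{10}(k+1)}$ for $0\le k\le4$. Let $U(t,t')$ be the unitary propagator of $i\partial_t+\Delta+W$. By Duhamel's formula, $v(t_1)=\varphi_K+h_K$ with
\begin{equation}\label{hK}
\varphi_K:=U(t_1,0)v_0,\qquad h_K:=i\int_0^{t_1}U(t_1,t)\big[(\gamma\phi_v-W)v+f(v)\big](t)\,dt .
\end{equation}
Since $\int(\|\nabla W\|_\infty+\|\nabla^2W\|_\infty)\,dt\le C$, the operator $U(t_1,0)$ is bounded on $H^2$, uniformly in $t_1$ and $K$. We apply this bound to the part of $v_0$ with frequencies $|\xi|\le K$, and unitarity to the rest. This proves \eqref{P1}. In particular,
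\begin{equation}\label{hL2}
\|P_Kh_K\|_2\le\|P_Kv(t_1)\|_2+\|P_K\varphi_K\|_2\le CK^{-1}.
\end{equation}
We shall show that
\begin{equation}\label{hLr1}
\|e^{i\theta\Delta}P_Kh_K\|_{r_1}\le C_\tau K^{-\nu}.
\end{equation}
Estimate \eqref{P2} then follows by interpolation between \eqref{hL2} and \eqref{hLr1}.

\emph{Step 2: the local terms.} Let $|I|\le\tau$. By \eqref{E1} and the bound $\|f_1(v)\|_{r'}\le C\|v\|_\rho^{p-2}\|v\|_r$,
\[
\|f_1(v)\|_{L^b(I;L^{r'})}+[f_1(v)]_{b,r'}\le C .
\]
At each time, $f_1(v)$ and its spatial differences vanish outside a set of measure at most $2R^2$. Since $r_1'<r'$, H\"older's inequality and \eqref{besov} give the same bound with $r_1'$ in place of $r'$. Together with \eqref{lower}, this yields
\begin{equation}\label{floc}
\int_I\big(\|f(v)\|_{r_1'}+K^\nu\|P_Kf(v)\|_{r_1'}\big)\,dt\le C .
\end{equation}

\emph{Step 3: the times with $s<T_K$.} Here $U(t_1,t)=e^{is\Delta}$. By \eqref{linear} and \eqref{floc}, the contribution of $f(v)$ to \eqref{hLr1} is at most
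\[
CK^{-\nu}\sum_{n\ge1}(n\tau)^{-\beta_1}=C_\tau K^{-\nu}.
\]
If $\gamma=0$, this finishes the proof. Otherwise let $r_2<6$ and $\beta_2:=\beta(r_2)<1$. By Bernstein's inequality, \eqref{linear} and \eqref{lower}, the contribution of $\gamma\phi_vv$ is at most
\[
CK^{\beta_1-\beta_2}K^{-1}\int_0^{T_K}s^{-\beta_2}\,ds=CK^{\beta_1-\beta_2-1+n_0(1-\beta_2)} .
\]
The exponent tends to $\beta_1-2<-\nu$ as $r_2\to6$. We fix $r_2$ so that it is at most $-\nu$.

\emph{Step 4: the times with $s\ge T_K$.} Let $k_K$ be the convolution kernel of $P_K$, which we take real and even. For $x_0\in\R^3$,
\[
\big(e^{i\theta\Delta}P_KU(t_1,t)h\big)(x_0)=\int_{\R^3} h\,\psi(s)\,dx,\qquad\psi(s):=\overline{U(t_1-s,t_1)e^{-i\theta\Delta}k_K(\cdot-x_0)} .
\]
The function $\psi$ solves the equation of Lemma \ref{dispersive} with the potential $W(t_1-s)$, extended by zero for $s>t_1$. By Plancherel's theorem, $\|\langle x\rangle^4e^{i\theta\Delta}k_K\|_2\le CK^6$ for $\theta\in[0,2]$. Hence $e^{i\theta\Delta}P_KU(t_1,t)$ maps $L^1$ to $L^\infty$ with norm at most $CK^6s^{-3/2}$. It is also uniformly bounded on $L^2$. By the Riesz-Thorin theorem,
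\begin{equation}\label{modified}
\|e^{i\theta\Delta}P_KU(t_1,t)\|_{L^{r_1'}\to L^{r_1}}\le CK^6s^{-\beta_1}.
\end{equation}
Next, $\gamma\phi_v-W=\gamma\,\Gamma_L*|v|^2$, where $L=s^{9/10}$ and $\Gamma_L(x):=|x|^{-1}-(L^2+|x|^2)^{-1/2}$. We have $\Gamma_1\in L^j$ for $1<j<3$, so scaling gives $\|\Gamma_L\|_{3/\beta_1}=CL^{\beta_1-1}$. The inequalities of Young and H\"older imply
\[
\|(\gamma\phi_v-W)v\|_{r_1'}\le Cs^{\frac9{10}(\beta_1-1)} .
\]
Combining this with \eqref{floc} and \eqref{modified}, we see that these times contribute at most
\[
CK^6T_K^{-(\beta_1-1)/10}+C_\tau K^6T_K^{-(\beta_1-1)}\le C_\tau K^{-1}.
\]
This proves \eqref{hLr1}.
\end{proof}

\subsection{The uniform bound in the critical Lebesgue space}

The following estimate makes no use of the Energy.

\begin{proposition}\label{key}
Let $R,\eps>0$ and let $\mathcal B$ be the ball of radius $R$ in $H^2$. There are $\eta\in(0,1]$ and $C>0$ such that the following holds for every $T>0$. Let $v$ be an $H^2$ solution on $[0,T]$ with $\dist_{H^{s_p}}(v(0),\mathcal B)<\eta$. Suppose that for each $t\in[0,T]$ there is $u(t)\in\mathcal B$ with $\|v(t)-u(t)\|_{H^1}\le\eta$. Then
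\[
\sup_{0\le t\le T}\|v(t)-u(t)\|_\sigma\le\eps\qquad\text{and}\qquad\|v\|_{Z([0,T])}\le C(1+T).
\]
\end{proposition}

\begin{proof}
Let $\tau\in(0,1]$ and a dyadic number $K_0\ge1$ be parameters. For $T'\le T$ set
\[
\Theta(T'):=\sup\{\|v\|_{Z(I)}:\ I\subset[0,T'],\ |I|\le\tau\}.
\]
Since $0<\nu+\beta<2$, Bernstein's inequality gives $\|v\|_{Z(I)}\le C|I|^{1/\ell}\|v\|_{L^\infty(I;H^2)}$. So $\Theta$ is continuous and $\Theta(0)=0$. Suppose that $\Theta:=\Theta(T')\le1$, and let $I\subset[0,T']$ have left endpoint $t_0$ and length at most $\tau$. Below, $C_1\geq1$ depends on $R$ but not on $\tau$, $K_0$, $\eta$ or $T$.

\emph{Low frequencies.} We have $K^\nu\|P_Kv(t)\|_r\le CK^{\nu+\beta}(R\min\{1,K^{-2}\}+\eta)$. Therefore
\begin{equation}\label{low}
\Big(\sum_{K\le K_0}K^{2\nu}\|P_Kv\|_{L^\ell(I;L^r)}^2\Big)^{1/2}\le C_1\tau^{1/\ell}(1+K_0^2\eta).
\end{equation}

\emph{High frequencies.} Let $t_1:=\max\{t_0-\tau,0\}$. If $t_1=0$, put $\varphi_K:=v(0)$ and $h_K:=0$. Otherwise take $\varphi_K$ and $h_K$ from Lemma \ref{past}, applied with $R+1$, and note that $t-t_1\in[\tau,2\tau]$ for $t\in I$. In both cases, for $t\in I$,
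\begin{equation}\label{duhamel}
P_Kv(t)=e^{i(t-t_1)\Delta}P_K(\varphi_K+h_K)+i\int_{t_1}^te^{i(t-t')\Delta}P_K\big[\gamma\phi_vv+f_0(v)+f_1(v)\big]\,dt' .
\end{equation}
We estimate each term in $\|\cdot\|_{K,I}$ and take the $\ell^2$ sum over $K>K_0$.
\begin{itemize}
\item The datum $v(0)$ is the sum of an element of $\mathcal B$ and a function of $H^{s_p}$ norm less than $\eta$. Moreover,
\[
\sum_{K>K_0}K^{2s_p}\min\{1,K^{-4}\langle\xi\rangle^4\}\le C\min\{\langle\xi\rangle^{2s_p},K_0^{2s_p-4}\langle\xi\rangle^4\}.
\]
By \eqref{E2} and \eqref{P1}, the terms $\varphi_K$ contribute at most $C(K_0^{s_p-2}+\eta)$.
\item By \eqref{E4} and \eqref{P2}, the terms $h_K$ contribute at most $C_\tau K_0^{-\kappa}$.
\item By \eqref{linear}, \eqref{lower} and $\beta<1$, the integral containing $\gamma\phi_vv+f_0(v)$ has $L^r$ norm at most $CK^{-1}$. By \eqref{E4}, it contributes at most $CK_0^{\nu-1}\le CK_0^{-\kappa}$.
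\item The interval $[t_1,\sup I]$ has length at most $2\tau$. By \eqref{E1} and \eqref{E3}, $f_1(v)$ contributes at most $C\Theta^{p-1}$.
\end{itemize}
Altogether,
\begin{equation}\label{high}
\mathcal H(I):=\Big(\sum_{K>K_0}\|P_Kv\|_{K,I}^2\Big)^{1/2}\le C_1\Theta^{p-1}+C_1(K_0^{s_p-2}+\eta)+C_\tau K_0^{-\kappa}.
\end{equation}

\emph{Choice of the parameters.} Let $\mu\in(0,\frac14]$ satisfy $C_1(4\mu)^{p-1}\le\mu$. Choose first $\tau$, then $K_0$, and finally $\eta$, so that
\[
2C_1\tau^{1/\ell}\le\mu,\qquad C_1(K_0^{s_p-2}+\eta)+C_\tau K_0^{-\kappa}\le\mu,\qquad K_0^2\eta\le\mu .
\]
By \eqref{low} and \eqref{high}, the bound $\Theta(T')\le4\mu$ implies $\mathcal H(I)\le2\mu$ and $\Theta(T')\le3\mu$. By continuity, both estimates hold with $T'=T$. This gives the bound in $Z([0,T])$. Finally, \eqref{linear} and Bernstein's inequality give, for each $t$,
\[
\|v(t)-u(t)\|_\sigma\le C\big(K_0^{s_p}\eta+RK_0^{s_p-2}+2\mu\big)\le C_R\,\mu .
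\]
It remains to take $\mu$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in the case $(H_p)$]
The map $v\mapsto\bar v(-t)$ preserves \eqref{NLS}, and the set of conjugates of the elements of $\M$ also satisfies (M1)--(M3). So it suffices to consider $t\ge0$.

Let $0<\eps<\min\{\eps_1,\eps_2,\sqrt c\}$, and let $R$ bound $\M$ in $H^2$. Let $\eta\le\eps/4$ be given by Proposition \ref{key}, applied with $\eps/4$. By Lemma \ref{barrier}, there is $\delta\in(0,\eta)$ such that $\dist_Y(v_0,\M)<\delta$ implies $\dist_X(v_0,\M)<\eps$, and also
\begin{equation}\label{trap}
\|z\|_2=\|v_0\|_2,\quad F(z)=F(v_0),\quad\dist_X(z,\M)\le\eps\quad\Longrightarrow\quad\dist_{H^1}(z,\M)<\eta .
\end{equation}

Assume first that such a $v_0$ lies in $H^2$. Suppose that $\dist_X(v(t),\M)\le\eps$ on $[0,T]$, with $T<T_{\max}$. The conservation laws and \eqref{trap} provide $u(t)\in\M$ with $\|v(t)-u(t)\|_{H^1}<\eta$. Proposition \ref{key} then gives $\|v(t)-u(t)\|_X\le\eps/2$ on $[0,T]$. By continuity, this holds on $[0,T_{\max})$, and $T_{\max}=\infty$ by Lemma \ref{cauchy}(ii).

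For a general $v_0$, let $v_n$ be the solution with datum $P_{\le2^n}v_0$, for $n$ large. By Lemma \ref{cauchy}(i), $(v_n)$ converges in $C([0,T],L^2)$, for every $T$, to some $v$. Since $(v_n)$ is bounded in $X$, the limit solves \eqref{NLS}. Fix $t$ and take $u_n\in\M$ with $\|v_n(t)-u_n\|_X\le\eps$. The translation parameters of $u_n$ are bounded, since otherwise $\limsup\|v_n(t)-u_n\|_2\ge\sqrt c$. So a subsequence of $(u_n)$ converges in $X$ to an element of $\M$. By lower semicontinuity, $\dist_X(v(t),\M)\le\eps$.

It remains to check that $v$ is continuous with values in $X$. Lemma \ref{cauchy}(i), applied to space translates, gives $\nabla v\in L^2(0,T;L^{2^*})$. Hence
\[
\nabla(\gamma\phi_vv+f(v))\in L^1(0,T;L^2)+L^2(0,T;L^{(2^*)'}),
\]
and $v\in C([0,T],H^1)$ by the Strichartz estimates. Next, $\|v\|_{Z([0,T])}<\infty$ by Fatou's lemma. Duhamel's formula from time $0$, Lemma \ref{exotic} and \eqref{lower} then give $\sum_{K\ge1}\|P_Kv\|_{L^\infty(0,T;L^\sigma)}^2<\infty$. So the continuous functions $P_{\le K}v$ converge to $v$ in $L^\sigma$, uniformly on $[0,T]$. Uniqueness is contained in Lemma \ref{cauchy}(i).
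\end{proof}

\section{The case $(H_\infty)$}\label{S4}

Here $\gamma=0$ and $s>\frac N2$. The local theory is classical and rests on Moser's estimate, see \cite[Section 4.10]{Ca} and \cite[Section 2.8]{BCD}. Each $v_0\in H^s$ gives a maximal solution $v\in C([0,T_{\max}),H^s)$, which conserves mass and Energy. If $T_{\max}<\infty$, then $\|v(t)\|_\infty$ is unbounded. Uniqueness in $C([0,T],X)$ follows from Gronwall's inequality in $L^2$.

\begin{proposition}\label{smooth}
For every $R>0$ there is $C>0$ such that the following holds for every $T>0$. If a solution $v\in C([0,T],H^s)$ satisfies $\|v(0)\|_{H^s}\le R$ and $\|v(t)\|_X\le R$ on $[0,T]$, then
\[
\|P_Kv(t)\|_\infty\le CK^{\frac N2-s}\qquad\text{for all }t\in[0,T]\text{ and }K\ge2 .
\]
\end{proposition}

\begin{proof}
Constants may depend on $R$. Let $E:=L^2+L^\infty$ and $E_*:=L^1\cap L^2$. Then
\begin{equation}\label{Espace}
\|e^{it\Delta}h\|_E\le C\langle t\rangle^{-N/2}\|h\|_{E_*},\qquad\|Vw\|_{E_*}\le C\|V\|_{L^1\cap L^\infty}\|w\|_E,\qquad\|Vw\|_1\le\|V\|_{E_*}\|w\|_E .
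\end{equation}
Put $v_1:=P_{\le1}v$ and $v_M:=P_Mv$ for dyadic $M\ge2$, and let
\[
\mathcal Y:=\sup_{M\ge1}\ \sup_{0\le t\le T}M^s\|v_M(t)\|_E<\infty .
\]
Bernstein's inequality gives $\|v_K\|_\infty\le CK^{N/2}\|v_K\|_E$. So it suffices to bound $\mathcal Y$ independently of $T$.

Telescoping the sequence $f(P_{\le M}v)$, we obtain, with convergence in $C([0,T],L^2)$,
\begin{equation}\label{meyer}
f(v)=\sum_{M\ge1}V_Mv_M,\qquad V_M:=\int_0^1f'(P_{\le M}v-\theta v_M)\,d\theta .
\end{equation}
On bounded sets, $|f'(z)|\le C|z|^2$ and $|f''(z)|\le C|z|$. Hence each term produced by the chain rule in $\nabla^jV_M$ contains at least two factors that are controlled in $L^2$. It follows that $\|\nabla^jV_M\|_{L^1\cap L^\infty}\le C_jM^j$ for all $j\ge0$. Fix an integer $j\ge s+1$. By Leibniz's rule and \eqref{Espace}, for $K\geq2$,
\begin{equation}\label{product}
\|P_K(V_Mv_M)\|_{E_*}\le C\min\{1,(M/K)^j\}M^{-s}\mathcal Y .
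\end{equation}
We write
\[
v_K(t)=e^{it\Delta}P_Kv(0)+i\sum_{M\geq1}D_M,\qquad D_M:=\int_0^te^{i(t-t')\Delta}P_K(V_Mv_M)(t')\,dt' .
\]
Let $\Lambda\geq2$, $\tau\in(0,1)$ and a dyadic number $L\ge1$ be parameters, and let $K\ge2\Lambda L$.

\emph{Distant frequencies.} Since $N\ge3$, the function $\langle t\rangle^{-N/2}$ is integrable. By \eqref{Espace} and \eqref{product},
\[
\sum_{M\notin[K/\Lambda,\Lambda K]}\|D_M\|_E\le C\Lambda^{-1}K^{-s}\mathcal Y .
\]

\emph{Comparable frequencies.} Let $M\in[K/\Lambda,\Lambda K]$ and $I:=\{t'\in[0,t]:\tau\le t-t'\le\tau^{-1}\}$. By the same two estimates, the times outside $I$ contribute at most $C\tau^{1/2}M^{-s}\mathcal Y$ to $\|D_M\|_E$.

On $I$ we compare $V_M$ with $V:=f'(P_{\le L}v)$. As $M\ge2L$, the $H^1$ bound gives $\|P_{\le M}v-\theta v_M-P_{\le L}v\|_2\le C/L$. Hence $\|V_M-V\|_{E_*}\le C/L$. By \eqref{Espace} and the $L^1$--$L^\infty$ estimate, $(V_M-V)v_M$ contributes at most $C\tau^{1-N/2}L^{-1}M^{-s}\mathcal Y$.

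For the remaining term we use the local smoothing estimate \cite{CS,KPV}
\[
\|e^{it\Delta}P_K\psi\|_{L^2(\R\times\Omega)}\le CK^{-1/2}\|\psi\|_2,
\]
which holds for every unit cube $\Omega$. Let $\Omega$ run over a tiling of $\R^N$. By duality,
\[
\Big\|\int_Ie^{i(t-t')\Delta}P_K(Vv_M)\,dt'\Big\|_2\le CK^{-1/2}\sum_\Omega\|Vv_M\|_{L^2(I\times\Omega)}\le C(K\tau)^{-1/2}M^{-s}\mathcal Y\sum_\Omega\|P_{\le L}v\|_{L^\infty(I\times\Omega)}^2 .
\]
Set $z:=P_{\le L}v$ and fix $t_*\in I$. By the Sobolev embedding,
\[
\|z\|_{L^\infty(I\times\Omega)}^2\le C\|z(t_*)\|_{H^N(\Omega)}^2+C|I|\int_I\|\partial_tz\|_{H^N(\Omega)}^2\,dt' .
\]
Both $z$ and $\partial_tz=iP_{\le L}(\Delta v+f(v))$ are bounded in $H^N(\R^N)$ in terms of $L$. So the last sum over $\Omega$ is bounded in terms of $\tau$ and $L$.

\emph{Conclusion.} Since $\sum_{M\ge K/\Lambda}M^{-s}\le C\Lambda^sK^{-s}$, we have shown that
\[
K^s\|v_K(t)\|_E\le C+C\Big[\Lambda^{-1}+\Lambda^s\big(\tau^{1/2}+\tau^{1-N/2}L^{-1}+C_{\tau,L}K^{-1/2}\big)\Big]\mathcal Y .
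\]
Choose successively $\Lambda$, $\tau$, $L$ and $K_0\geq2\Lambda L$ so that the coefficient of $\mathcal Y$ is at most $\frac12$ for $K\ge K_0$. For $1\le K<K_0$, the bound on the mass gives $K^s\|v_K\|_E\le CK_0^s$. Hence $\mathcal Y\le C+\frac12\mathcal Y$, with $C$ independent of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in the case $(H_\infty)$]
As before, we consider $t\geq0$. Let $0<\eps\le\min\{\eps_1,1\}$, and let $R-1$ bound $\M$ in $X$ and in $H^s$. Given $\eta\in(0,\eps/4]$, choose $\delta\in(0,\eta)$ so that $\dist_Y(v_0,\M)<\delta$ implies $\dist_X(v_0,\M)<\eps$ and \eqref{trap}.

Suppose that $\dist_X(v(t),\M)\le\eps$ on $[0,T]$. There is then $u(t)\in\M$ with $\|v(t)-u(t)\|_{H^1}<\eta$. By Proposition \ref{smooth}, for every dyadic $K\ge1$,
\[
\|v(t)-u(t)\|_\infty\le CK^{N/2}\eta+CK^{\frac N2-s},
\]
where $C$ is independent of $T$ and $\eta$. Choosing $K$ large and then $\eta$ small, we get $\dist_X(v(t),\M)\le\eps/2$ on $[0,T]$. By continuity, this holds on $[0,T_{\max})$. In particular $v$ is bounded in $L^\infty$, so $T_{\max}=\infty$.
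\end{proof}

\section{The cases of a coercive second variation and of global minimizers}\label{S5}

\begin{proof}[Proof of Theorem \ref{criteria}(i)]
Let $\M$ be the orbit of $u$. Conditions (M1) and (M3) are clear, and the proof of Lemma \ref{regular} uses only these two. We verify (M2).

Let $v\in S(c)$ be close to $\M$ in $X$, and choose a point of $\M$ nearest to $v$ in $L^2$. By invariance, we may assume that this point is $u$. By Lemma \ref{regular} and interpolation, two points of $\M$ that are close in $L^2$ are close in $X$. So $w:=v-u$ is small in $X$. It is orthogonal to $iu$ and to each $\partial_ju$, and the mass constraint gives $\langle w,u\rangle=-\frac12\|w\|_2^2$. Thus $w$ differs by $O(\|w\|_2^2)$ in $H^1$ from a function to which \eqref{coercive} applies.

Since $u$ is bounded and $f'$ is continuous, for each $\alpha>0$ the remainder in the second order Taylor expansion of $G(u+w)$ is at most $\alpha|w|^2+C_\alpha|w|^p$. The remainder for $B$ is $O(\|w\|_{H^1}^3)$. Using \eqref{stat} and \eqref{absorb}, we get, as $\|w\|_X\to0$,
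\[
F(v)-F(u)=\frac12\big(F''(u)[w,w]+\lambda\|w\|_2^2\big)+o(\|w\|_{H^1}^2)\ge\frac{\kappa_0}4\|w\|_{H^1}^2 .
\]
So (M2) holds and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criteria}(ii)]
Let $\Lambda$ be so large that $g(|z|^2)\le0$ for $|z|\ge\Lambda$. Let $\widetilde F$ be the Energy associated with $\zeta(|z|/\Lambda)f(z)$. It is of class $C^1$ on $H^1$, and $\widetilde F\le F$ on $X$. Hence
\[
\widetilde m:=\inf\{\widetilde F(u):u\in H^1,\ \|u\|_2^2=c\}<0 .
\]
Put $g_+:=\max\{0,\sup g\}<\infty$. The truncated potential is at most $\frac12g_+|z|^2$. By \eqref{coulomb}, $\widetilde m$ is finite, and the functions of mass $c$ with $\widetilde F\le0$ are bounded in $H^1$ independently of $\Lambda$.

If $0<\|z\|_2^2<c$ and $\theta:=c/\|z\|_2^2$, then $z(\theta^{-1/N}\cdot)$ has mass $c$. Since $\gamma\geq0$, its Energy is less than $\theta\widetilde F(z)$. Therefore
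\begin{equation}\label{subadd}
\widetilde F(z)>\frac{\|z\|_2^2}c\,\widetilde m\qquad\text{if }0<\|z\|_2^2<c .
\end{equation}

Let $(u_n)$ be a minimizing sequence. Since $\widetilde m<0$, Lions' lemma \cite[Lemma I.1]{Li} shows that, up to translations and a subsequence, $u_n\rightharpoonup u\ne0$. If $\|u\|_2^2<c$, then the splitting \eqref{BL} for $\widetilde F$, together with \eqref{subadd} for $u$ and for $u_n-u$, gives $\widetilde m>\widetilde m$. So $u_n\to u$ in $L^2$. The same splitting now shows that $u$ is a minimizer and that $A(u_n-u)\to0$. Thus the set $\M$ of minimizers of $\widetilde F$ is nonempty and compact in $H^1$ up to translation.

Let $u\in\M$ have multiplier $\lambda$. Taking $z=\sqrt\theta\,u$ in \eqref{subadd} and letting $\theta\uparrow1$, we get $-\lambda c=\widetilde F'(u)u\le2\widetilde m$. So $\lambda>0$. By Kato's inequality,
\[
-\Delta|u|\le(\|\gamma\phi_u\|_\infty+g_+)|u| .
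\]
The local maximum principle for subsolutions gives $\|u\|_\infty\le C$, with $C$ independent of $\Lambda$. We take $\Lambda>C$. Then $\M\subset S(c)$ and $F=\widetilde F$ on $\M$. Since $\widetilde F\le F$, the set $\M$ is exactly the set of minimizers of $F$ on $S(c)$. It satisfies (M1)--(M3), and Theorem \ref{main} applies.
\end{proof}

\section{The case $N=3$, $\gamma>0$ and $f(z)=a|z|^{p-2}z$ with $p\geq6$}\label{S6}

Assumption $(H_p)$ holds here with $q=p$.

\begin{proof}[Proof of Theorem \ref{SPS}]
(i) For $u\in S(c)$ and $u^t(x):=t^{3/2}u(tx)$ we have
\[
F(u^t)=\frac{t^2}2A(u)-\frac{\gamma t}4B(u)-\frac{at^\sigma}p\|u\|_p^p,
\]
which is negative for small $t$. So Theorem \ref{criteria}(ii) applies.

(ii) Put $u(x)=c^2U(cx)$, $\lambda=c^2\omega$ and $\alpha=ac^{2p-6}$. The problem becomes
\begin{equation}\label{rescaled}
-\Delta U+\omega U-\gamma\phi_UU-\alpha|U|^{p-2}U=0,\qquad\|U\|_2=1 .
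\end{equation}
For $\alpha=0$, Lieb \cite{Lieb} proved that the Energy has a positive radial minimizer $U_0$ of mass $1$, with multiplier $\omega_0>0$. The second variation acts on imaginary and real parts, respectively, through
\[
L_-:=-\Delta+\omega_0-\gamma\phi_{U_0},\qquad L_+w:=L_-w-2\gamma\big(|x|^{-1}*(U_0w)\big)U_0 .
\]
Both operators have essential spectrum $[\omega_0,\infty)$. We have $L_-\ge0$ with kernel $\R U_0$, and $L_+\ge0$ on $U_0^\perp$ by minimality. Lenzmann \cite{Le} proved that $\ker L_+$ is spanned by the $\partial_jU_0$.

The function $\dot U:=2U_0+x\cdot\nabla U_0$ satisfies $L_+\dot U=-2\omega_0U_0$ and $\langle U_0,\dot U\rangle=\frac12$. If $w\perp U_0$ and $L_+w=\mu U_0$, pairing with $\dot U$ gives $\mu=0$, so $w\in\ker L_+$. This has two consequences. First, \eqref{coercive} holds at $U_0$. Second, the Fredholm operator of index zero
\[
H^2_{\rm rad}\times\R\to L^2_{\rm rad}\times\R,\qquad(w,\mu)\mapsto(L_+w+\mu U_0,\langle U_0,w\rangle),
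\]
acting on real valued functions, is invertible.

For small $\alpha$, the implicit function theorem therefore gives real radial solutions $(U_\alpha,\omega_\alpha)$ of \eqref{rescaled} that converge to $(U_0,\omega_0)$ in $H^2\times\R$ as $\alpha\to0$. Since $H^2\subset L^\infty$, \eqref{coercive} persists. The potentials $\gamma\phi_{U_\alpha}+\alpha|U_\alpha|^{p-2}$ converge uniformly, so $-\omega_\alpha$ remains the lowest eigenvalue of the associated Schr\"odinger operator. Hence $U_\alpha>0$. We scale back and apply Theorem \ref{criteria}(i).

(iii) Here $X=Y=H^1$. By \cite[Theorem 1.5]{JL}, for $c\in(0,c_1)$, $\M_c$ is the set of minimizers of $F$ on a relatively open set $\{u\in S(c):A(u)<k_1\}$, and it is compact up to translation. By \cite[Lemmas 2.2 and 2.3]{JL}, its elements are bounded and have positive multipliers.

Only the uniformity of the $L^\infty$ bound remains to be checked. By compactness, the multipliers are bounded, and $\|u-P_{\le K}u\|_6$ is uniformly small on $\M_c$ for large $K$. Using \eqref{GN} with $w=u-P_{\le K}u$ in \eqref{stat}, as in the proof of Lemma \ref{cauchy}(ii), we find that $\M_c$ is bounded in $H^2\subset L^\infty$. So Theorem \ref{main} applies.

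(iv) Choose $\mu\in(\frac3p,\frac32-s)$ and put $v_{0,n}:=u_c+n^\mu\zeta(n|x|)\in H^2$. Then $v_{0,n}\to u_c$ in $H^s$, while $\|v_{0,n}\|_p\to\infty$. So $F(v_{0,n})\to-\infty$. Since $u_c$ decays exponentially, $|x|v_{0,n}\in L^2$. The virial identity \cite[Section 6.5]{Ca} for the corresponding $H^2$ solution $v_n$ reads
\[
\frac18\frac{d^2}{dt^2}\int_{\R^3}|x|^2|v_n|^2dx=\sigma F(v_{0,n})-\frac{\sigma-2}2A(v_n)+\frac{(\sigma-1)\gamma}4B(v_n).
\]
By \eqref{coulomb} and the conservation of mass, the right-hand side is at most $\sigma F(v_{0,n})+C$, with $C$ independent of $n$ and $t$. For large $n$ this is a negative constant. As in Glassey's argument \cite{Gl}, $v_n$ cannot be global.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin. \emph{Fourier analysis and nonlinear partial differential equations}. Springer, 2011.

\bibitem{BL} H. Brezis and E. Lieb. A relation between pointwise convergence of functions and convergence of functionals. \emph{Proc. Amer. Math. Soc.}, 88:486--490, 1983.

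\bibitem{Ca} T. Cazenave. \emph{Semilinear Schr\"odinger equations}. Courant Lecture Notes in Mathematics 10, 2003.

\bibitem{CL} T. Cazenave and P.-L. Lions. Orbital stability of standing waves for some nonlinear Schr\"odinger equations. \emph{Comm. Math. Phys.}, 85:549--561, 1982.

\bibitem{CW} T. Cazenave and F. B. Weissler. Rapidly decaying solutions of the nonlinear Schr\"odinger equation. \emph{Comm. Math. Phys.}, 147:75--100, 1992.

\bibitem{CCT} M. Christ, J. Colliander and T. Tao. Ill-posedness for nonlinear Schr\"odinger and wave equations. arXiv:math/0311048, 2003.

\bibitem{CS} P. Constantin and J.-C. Saut. Local smoothing properties of dispersive equations. \emph{J. Amer. Math. Soc.}, 1:413--439, 1988.

\bibitem{Cu} S. Cuccagna. The Hamiltonian structure of the nonlinear Schr\"odinger equation and the asymptotic stability of its ground states. \emph{Comm. Math. Phys.}, 305:279--331, 2011.

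\bibitem{Do} J. D. Dollard. Asymptotic convergence and the Coulomb interaction. \emph{J. Math. Phys.}, 5:729--738, 1964.

\bibitem{Gl} R. T. Glassey. On the blowing up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations. \emph{J. Math. Phys.}, 18:1794--1797, 1977.

\bibitem{GSS} M. Grillakis, J. Shatah and W. Strauss. Stability theory of solitary waves in the presence of symmetry. I. \emph{J. Funct. Anal.}, 74:160--197, 1987.

\bibitem{HJW} A. Hassell, Q. Jia and X. Wu. Scattering in spacetime cones for the nonlinear Schr\"odinger equation. arXiv:2610.29265, 2026.

\bibitem{HN} N. Hayashi and P. I. Naumkin. Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations. \emph{Amer. J. Math.}, 120:369--389, 1998.

\bibitem{JJLV} L. Jeanjean, J. Jendrej, T. T. Le and N. Visciglia. Orbital stability of ground states for a Sobolev critical Schr\"odinger equation. \emph{J. Math. Pures Appl.}, 164:158--179, 2022.

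\bibitem{JL} L. Jeanjean and T. T. Le. Multiple normalized solutions for a Sobolev critical Schr\"odinger-Poisson-Slater equation. \emph{J. Differential Equations}, 303:277--325, 2021.

\bibitem{Ka} T. Kato. On nonlinear Schr\"odinger equations. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.}, 46:113--129, 1987.

\bibitem{KT} M. Keel and T. Tao. Endpoint Strichartz estimates. \emph{Amer. J. Math.}, 120:955--980, 1998.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega. Small solutions to nonlinear Schr\"odinger equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 10:255--288, 1993.

\bibitem{Le} E. Lenzmann. Uniqueness of ground states for pseudorelativistic Hartree equations. \emph{Anal. PDE}, 2:1--27, 2009.

\bibitem{LRN} M. Lewin and S. Rota Nodari. The double-power nonlinear Schr\"odinger equation and its generalizations: uniqueness, non-degeneracy and applications. \emph{Calc. Var. Partial Differential Equations}, 59:Paper No. 197, 2020.

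\bibitem{Lieb} E. H. Lieb. Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation. \emph{Studies in Appl. Math.}, 57:93--105, 1977.

\bibitem{Li} P.-L. Lions. The concentration-compactness principle in the calculus of variations. The locally compact case. II. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 1:223--283, 1984.

\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel. On blow up for the energy super critical defocusing nonlinear Schr\"odinger equations. \emph{Invent. Math.}, 227:247--413, 2022.

\bibitem{Me} Y. Meyer. Remarques sur un th\'eor\`eme de J.-M. Bony. \emph{Rend. Circ. Mat. Palermo (2)}, suppl. 1:1--20, 1981.

\bibitem{RSS} I. Rodnianski, W. Schlag and A. Soffer. Dispersive analysis of charge transfer models. \emph{Comm. Pure Appl. Math.}, 58:149--216, 2005.

\bibitem{So} N. Soave. Normalized ground states for the NLS equation with combined nonlinearities: the Sobolev critical case. \emph{J. Funct. Anal.}, 279:108610, 2020.

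\bibitem{T1} T. Tao. On the asymptotic behavior of large radial data for a focusing non-linear Schr\"odinger equation. \emph{Dyn. Partial Differ. Equ.}, 1:1--48, 2004.

\bibitem{T2} T. Tao. A (concentration-)compact attractor for high-dimensional non-linear Schr\"odinger equations. \emph{Dyn. Partial Differ. Equ.}, 4:1--53, 2007.

\bibitem{TV} T. Tao and M. Visan. Stability of energy-critical nonlinear Schr\"odinger equations in high dimensions. \emph{Electron. J. Differential Equations}, No. 118, 2005.

\bibitem{WY} J. Wang and Z. Yin. Orbital stability of normalized ground states for critical Choquard equation with potential. arXiv:2412.08488, 2024.

\bibitem{W} M. I. Weinstein. Lyapunov stability of ground states of nonlinear dispersive evolution equations. \emph{Comm. Pure Appl. Math.}, 39:51--67, 1986.

\bibitem{ZZ} L. Zhao and F. Zhao. On the existence of solutions for the Schr\"odinger-Poisson equations. \emph{J. Math. Anal. Appl.}, 346:155--169, 2008.

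\end{thebibliography}

\end{document}
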